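\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{paralist}
\usepackage[colorlinks=true]{hyperref}

\def\bfZ{{\bf Z}}
\def\bfR{{\bf R}}
\def\bfA{{\bf A}}
\def\calS{{\mathcal S}}
\def\calT{{\mathcal T}}
\def\calB{{\mathcal B}}
\def\conv{{\rm conv}}
\def\cost{{\rm cost}}
\def\eps{\varepsilon}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{question}[subsubsection]{Question}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}

\begin{document}

\title{Hardness of unimodular triangulation in fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $d\ge 4$. We prove that it is NP-complete to decide whether a lattice $d$-polytope, given by the list of its lattice points, has a unimodular triangulation. The same holds for regular unimodular triangulations, even when some unimodular triangulation is supplied with the input. As a corollary, existence of a toric crepant resolution is NP-hard for Gorenstein toric fourfolds, whereas in smaller dimensions such a resolution always exists. The main step is an encoding of planar Boolean formulas by regular subdivisions of a three-dimensional box.
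\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Which lattice polytopes have a unimodular triangulation? All polygons have one. From dimension three on, many sufficient conditions and many necessary ones are known, but no usable criterion, and individual polytopes are often treated by computer search. One could hope that a criterion exists at least when the dimension is fixed, since many problems about lattice points then become tractable. We show that this fails from dimension four on, unless ${\rm P}={\rm NP}$.

\subsection{Background}
We first recall where the problem arises and what is known about it.

\subsubsection{Unimodular triangulations}
A triangulation of a lattice polytope $P$ is unimodular if its simplices are lattice simplices of the smallest possible volume. Such triangulations correspond to toric crepant resolutions of the Gorenstein singularity defined by the cone over $P$. The regular ones correspond to projective resolutions, and they yield squarefree initial ideals of the toric ideal of $P$. We refer to the survey \cite{HPPS}, and to \cite{DHZ} for the existence problem for crepant resolutions of abelian quotient singularities.

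\subsubsection{Existence results}
By the theorem of Knudsen, Mumford and Waterman \cite[Chapter~III]{KKMS}, some dilation of $P$ has a regular unimodular triangulation. Without dilation this fails already for tetrahedra, and Ohsugi and Hibi \cite{OH} found a polytope that has unimodular triangulations but no regular one. Positive results for special classes are collected in \cite{HPPS}. Recent computations cover the smooth $3$-polytopes with at most $50$ lattice points \cite{HH} and the smooth reflexive polytopes of dimension at most ten \cite{CP}.

\subsubsection{Earlier hardness results}
The closest results we know concern triangulations with no lattice. Ruppert and Seidel \cite{RS} proved that it is NP-complete to decide whether a non-convex $3$-dimensional polyhedron can be triangulated without new vertices. Below, De Loera and Richter-Gebert \cite{BDR} proved that finding a smallest triangulation of a convex $3$-polytope is NP-hard. These reductions rely on placing vertices freely. In our problem every lattice point of $P$ has to be used and every simplex has prescribed volume, so even the space between the gadgets may fail to have a triangulation of the required kind.

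The best known necessary condition is that the lattice points of $P$ form a Hilbert basis of the cone over $P$. Recognizing Hilbert bases is coNP-complete in unbounded dimension \cite{Pap}, but takes polynomial time in any fixed dimension \cite{CLoS}.

\subsubsection{The decision problem}
This leaves the following question, which to our knowledge was open for every $d\ge 3$.

\begin{question}\label{mainq}
Fix $d$. Can one decide whether a lattice $d$-polytope $P$ has a (regular) unimodular triangulation in time polynomial in the size of the list $P\cap\bfZ^d$?
\end{question}

\subsection{Main results}

\subsubsection{The hardness theorem}
We prove in Theorem~\ref{mainth} that both problems in Question~\ref{mainq} are NP-complete for every $d\ge 4$. More precisely, it is NP-hard to distinguish polytopes that have a regular unimodular triangulation from polytopes that have no unimodular triangulation at all. In addition, regularity is a separate source of hardness: the regular problem stays NP-complete when a unimodular triangulation is given.

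\begin{rem}
\begin{compactenum}[(i)]
\item Our polytopes have polynomially bounded coordinates, so the hardness does not come from large numbers. They are also covered by unimodular simplices, and hence satisfy the Hilbert basis condition.
\item Unless ${\rm NP}={\rm coNP}$, no system of efficiently verifiable obstructions accounts for all $4$-polytopes without a unimodular triangulation.
\end{compactenum}
\end{rem}

\subsubsection{Application to crepant and semistable resolutions}
For subdivisions in place of single polytopes we find the exact threshold. Every lattice subdivision of a polygon has a unimodular refinement, while for subdivisions of a three-dimensional box the problem is NP-complete, see Theorem~\ref{boxth}. It follows that existence of toric crepant resolutions becomes NP-hard in dimension four, and existence of toric semistable modifications without base change becomes NP-hard in relative dimension three, see Corollary~\ref{toriccor}.

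\subsubsection{The method}
We place a short vertical segment over each node of a square grid and take the convex hull of the four segments over each unit square. If this cell is suitably twisted, any unimodular triangulation of it contains a tetrahedron with one vertex on each segment. Unimodularity imposes a linear equation on the four heights, and tetrahedra over neighboring squares must not cross. These two rules suffice to simulate Boolean formulas. The twisted cells fit into a regular subdivision of a box, which in turn is the lower boundary of a $4$-polytope.

\begin{rem}
Several ingredients are known. Lemma~\ref{columnlem} is a form of the Cayley trick \cite{HRS} for segments, and Lemma~\ref{chimneylem} is a version of the chimney construction of \cite{DHaZ} and \cite[Section~2]{HPPS}. Reading a simplex as a flip of its projection goes back at least to Morelli \cite{Morelli}. Santos \cite{Santos} used orientations of graphs to describe triangulations of complexes of prisms, and our schedules extend this description.
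\end{rem}

\subsubsection{Future directions}
We do not settle Question~\ref{mainq} for $d=3$, because we need the fourth coordinate to force the walls between the cells. We also make no claim about flag triangulations or about smooth polytopes.

\subsection{Structure of the paper}
Section~\ref{subdivsec} collects facts about regular subdivisions. In Section~\ref{boardsec} we introduce a planar combinatorial model, called a board, and relate it to unimodular refinements of a subdivided box. Section~\ref{gadgetsec} encodes formulas by boards. The main theorem and its applications are deduced in Section~\ref{lastsec}.

\section{Lattice subdivisions and columns}\label{subdivsec}

\subsection{Subdivisions}

\subsubsection{Conventions}
A {\em lattice polytope} is the convex hull of a finite subset of $\bfZ^d$. A lattice simplex is {\em unimodular} if its vertices affinely generate the lattice points of its affine span. For a $d$-simplex this means that its normalized volume is one. A {\em subdivision} of a lattice polytope $Q$ is a polyhedral complex of lattice polytopes with union $Q$, and its maximal members are its {\em cells}. It is {\em regular} if the cells are the domains of linearity of a convex function. A {\em unimodular refinement} of a subdivision is a refinement that consists of unimodular simplices.

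\subsubsection{Weights}
A {\em weight} on a lattice polytope $C$ is a real function $\psi$ on its lattice points. As $\alpha$ runs through the affine functions with $\alpha\le\psi$, the polytopes $\conv\{\alpha=\psi\}$ form a regular subdivision $C_\psi$ of $C$. This construction commutes with restriction to faces. We will use the following standard fact, see \cite[Section~2.3]{DRS}.

\begin{lem}\label{reflem}
Let $\calS$ be a subdivision of $Q$ and let $\psi$ be a weight on $Q$. Then the subdivisions $C_\psi$ of the cells $C$ of $\calS$ glue to a refinement $\calS_\psi$ of $\calS$. If $\calS$ is regular, then so is $\calS_\psi$.
\end{lem}

\subsection{Polytopes made of columns}

\subsubsection{Columns}\label{columnsec}
Let $B\subset\bfR^r$ be a lattice polytope whose only lattice points are its vertices. For each vertex $v$ choose an interval $I_v$ with integer endpoints, possibly a single point, and set
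$$C=\conv\Big(\bigcup_v\,\{v\}\times I_v\Big)\subset\bfR^{r+1}.$$
All lattice points of $C$ lie in the {\em columns} $\{v\}\times I_v$. The {\em increment} of a weight $\psi$ at $(v,z)$ is $\psi(v,z)-\psi(v,z-1)$, defined when both points lie in $C$. We call $\psi$ {\em sorted} if all its increments are distinct and they increase along each column. For $\theta\in\bfR$ put
$$\phi_\theta(v)=\min\{\psi(v,z)-\theta z\ :\ z\in I_v\cap\bfZ\},$$
and let $Z_v(\theta)$ be the set of points $(v,z)$ where the minimum is attained. Thus $\phi_\theta$ is a weight on $B$.

\begin{lem}\label{columnlem}
The members of $C_\psi$ are the polytopes
$$C(F,\theta)=\conv\Big(\bigcup_{v\in F\cap\bfZ^r}Z_v(\theta)\Big),\qquad \theta\in\bfR,\quad F\in B_{\phi_\theta}.$$
If $\psi$ is sorted and $F$ is a unimodular simplex, then so is $C(F,\theta)$. In particular, if $B$ is a unimodular simplex then every sorted weight induces a unimodular triangulation of $C$.
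\end{lem}
\begin{proof}
An affine function $\alpha(x)+\theta z$ is bounded above by $\psi$ if and only if $\alpha\le\phi_\theta$. In this case it agrees with $\psi$ precisely on the sets $Z_v(\theta)$ with $\alpha(v)=\phi_\theta(v)$, which proves the first claim. If $\psi$ is sorted, then each $Z_v(\theta)$ is a single point, except that one of them consists of two consecutive points when $\theta$ is an increment. So $C(F,\theta)$ is spanned by lifts of the vertices of $F$ and at most one vertical unit edge.
\end{proof}

\subsubsection{Chimneys}
Let $Q\subset\bfR^r$ be a lattice $r$-polytope. Let $f$ be a convex function on $Q$ whose domains of linearity form a subdivision $\calS$, and assume that on each cell $f$ is affine with integer coefficients. The {\em chimney} of $f$ is the lattice $(r+1)$-polytope
$$P_f=\{(p,w)\in Q\times\bfR\ :\ f(p)\le w\le 1+\max\nolimits_Q f\}.$$

\begin{lem}\label{chimneylem}
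\begin{compactenum}[(i)]
\item $P_f$ has a unimodular triangulation (resp.\ a regular one) if and only if $\calS$ has a unimodular refinement (resp.\ a regular one).
\item If each cell of $\calS$ is a union of unimodular simplices, then so is $P_f$.
\end{compactenum}
\end{lem}
\begin{proof}
The graph of $f$ over a cell is a facet of $P_f$, and the projection identifies it with that cell, preserving the lattices. Hence a unimodular triangulation of $P_f$ restricts to a unimodular refinement $\calT$ of $\calS$. If the triangulation is defined by a convex function $g$, then $\calT=\calS_\psi$ for $\psi(p)=g(p,f(p))$, so $\calT$ is regular by Lemma~\ref{reflem}.

Conversely, fix a weight $\psi$ on $P_f$ whose vertical increments are distinct and increase along vertical lines. If $B$ is a unimodular simplex contained in a cell of $\calS$, then its preimage in $P_f$ has the form considered in \S\ref{columnsec}, and $\psi$ triangulates it unimodularly by Lemma~\ref{columnlem}. This proves (ii). If $\calT$ is a unimodular refinement of $\calS$, then the preimages of its simplices form a subdivision of $P_f$, which is regular when $\calT$ is. Applying Lemma~\ref{reflem} to this subdivision and $\psi$ proves (i).
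\end{proof}

\section{Boards and subdivisions of a box}\label{boardsec}

\subsection{Boards}

\subsubsection{Definition}
The points of $\{0,\dots,n\}^2$ will be called {\em nodes}, and the unit lattice squares in $[0,n]^2$ simply {\em squares}. We write $v\in s$ if the node $v$ is a corner of $s$. Two squares are {\em adjacent} if they share a side. A {\em board} of size $n$ consists of the following data:
\begin{compactenum}[(1)]
\item An integer {\em length} $\ell(v)\ge 0$ for each node.
\item For each square $s$, {\em signs} $\eps_s(v)=\pm1$ of its corners, such that the two ends of each side have opposite signs. Thus $s$ has a positive and a negative diagonal. The total lengths of its positive and negative corners are denoted $\ell_s^+$ and $\ell_s^-$.
\item For each square $s$, an integer {\em budget} $m_s$ with $0\le m_s\le\min(\ell_s^+,\ell_s^-)$.
\end{compactenum}
A square is {\em neutral} if $m_s=\min(\ell_s^+,\ell_s^-)$. For a function $g$ on the corners of $s$ we write $\partial_sg=\sum_{v\in s}\eps_s(v)g(v)$.

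\begin{rem}\label{solverem}
The numbers $\partial_sg$ can be prescribed arbitrarily and simultaneously for a function $g$ on all nodes, over $\bfZ$ or over $\bfR$. Indeed, set $g=0$ on the coordinate axes, go through the squares row by row, and solve for the value at the upper right corner.
\end{rem}

\subsubsection{Solutions}
A {\em state} of a square $s$ is an integer function $k$ on its corners with $0\le k(v)\le\ell(v)$. We say that it {\em pays} $k(v)$ at a positive corner $v$ and $\ell(v)-k(v)$ at a negative one. Its {\em cost} is the total payment,
$$\cost_s(k)=\ell_s^-+\partial_sk.$$
A {\em solution} of the board assigns to each square $s$ a state $k_s$ of cost $m_s$ so that
\begin{equation}\label{crosseq}
\big(k_s(v)-k_{s'}(v)\big)\big(k_s(w)-k_{s'}(w)\big)\ge 0
\end{equation}
whenever $s$ and $s'$ share a side $vw$. A solution is {\em timed} if there is a real function $t$ on the nodes of length one with the following property: if $v,w$ are such nodes in a square $s$, and $k_s(v)=1$, $k_s(w)=0$, then $t(v)<t(w)$.

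\subsubsection{Schedules}
The {\em events} at a node $v$ are the pairs $(v,i)$ with $1\le i\le\ell(v)$. We only consider orders of events in which $(v,i)$ precedes $(v,i+1)$, and we identify a node of length one with its event. A {\em schedule} of a square $s$ is a total order of the events at its corners. Each initial segment of a schedule defines a state, by counting its events at each corner. The costs of these states form the {\em cost sequence}. It starts at $\ell_s^-$, rises by one with each event at a positive corner, drops by one with each event at a negative corner, and ends at $\ell_s^+$. The schedule is {\em good} if $s$ is neutral or the minimum of the cost sequence equals $m_s$.

A {\em local schedule} of the board consists of a good schedule for each square, such that adjacent squares order the events on their common side in the same way. It is a {\em global schedule} if it is induced by one total order of all events.

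\subsection{The subdivision attached to a board}

\subsubsection{Heights}
Fix a board $\calB$. By Remark~\ref{solverem} there is an integer function $h$ on the nodes with $\partial_sh=1+\ell_s^--m_s$ for all $s$. Then every state $k$ of $s$ satisfies
\begin{equation}\label{twisteq}
\partial_s(h+k)=1+\cost_s(k)-m_s.
\end{equation}
In particular, $\partial_sh\ge 1$ and $\partial_s(h+\ell)\ge 1$. Add a constant to $h$ so that $\min h=1$, and set $H=1+\max(h+\ell)$ and $Q=[0,n]^2\times[0,H]$.

For an integer function $z$ on the corners of $s$, a determinant computation shows that the convex hull of the four points $(v,z(v))$ has normalized volume $|\partial_sz|$.

\subsubsection{Cells}
The {\em middle cell} over a square $s$ is
$$M_s=\conv\Big(\bigcup_{v\in s}\{v\}\times[h(v),h(v)+\ell(v)]\Big).$$
It is the region between the graphs of a convex function $\underline h$ and a concave function $\overline h$ on $s$. Since $\partial_sh>0$, the function $\underline h$ interpolates $h$ linearly on the two triangles cut out by the negative diagonal, and it bends along this diagonal. Since $\partial_s(h+\ell)>0$, the function $\overline h$ interpolates $h+\ell$ and bends along the positive diagonal. Both functions are linear on the sides of squares, so they glue to continuous functions on $[0,n]^2$.

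The part of $s\times[0,H]$ below $M_s$ is a union of two {\em prisms}, one over each triangle of $\underline h$. Similarly, the part above $M_s$ is a union of two prisms over the triangles of $\overline h$. Each prism is the convex hull of three columns over a unimodular triangle.

\begin{lem}\label{boxlem}
The middle cells and the prisms are the domains of linearity of a convex function $f$ on $Q$, which has integer coefficients on each of them. In particular, they form a regular subdivision $\calS(\calB)$ of $Q$. If all lengths are at most $3$, then the coordinates of $P_f$ are bounded by a polynomial in $n$.
\end{lem}
\begin{proof}
Set
$$f_0(x,y,z)=\max\big(0,\ z-\overline h(x,y),\ \underline h(x,y)-z\big).$$
On each $s\times[0,H]$ this function is convex, its domains of linearity are the five cells described above, and its coefficients are integers. Its partial derivatives in $x$ and $y$ have absolute value at most $H$. Put
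$$f=f_0+(H+1)\sum_{i=1}^{n-1}\big(|x-i|+|y-i|\big).$$
Across each plane $x=i$ or $y=i$ the normal derivative of $f$ jumps by at least $2(H+1)-2H>0$. Thus $f$ is continuous and bends strictly convexly across each wall between two cells, so it is convex with the stated domains of linearity. For bounded lengths, the recursion in Remark~\ref{solverem} gives $H=O(n^2)$, and hence $0\le f\le O(n^4)$.
\end{proof}

\subsection{Comparison with unimodular refinements}

\subsubsection{From refinements to solutions}
The next result is our only source of obstructions.

\begin{prop}\label{necprop}
If $\calS(\calB)$ has a unimodular refinement $\calT$, then $\calB$ has a solution. If $\calT$ is regular, then $\calB$ has a timed solution.
\end{prop}
\begin{proof}
Fix a square $s$. Let $\mu$ be the function on $M_s$ that is linear on the simplices of $\calT$, equals $1$ on the two positive columns, and equals $0$ on the two negative ones. Let $J\subset M_s$ be the vertical segment over the center of $s$. Its lower end lies on the edge of $M_s$ over the negative diagonal, and its upper end lies on the edge over the positive diagonal. So $\mu$ changes from $0$ to $1$ along $J$. Hence $J$ has an open subsegment $J'$, contained in a single simplex $\tau_s\subseteq M_s$ of $\calT$, on which $0<\mu<1$ and $\mu$ strictly increases with the height.

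Write a point of $J'$ as a convex combination of the vertices of $\tau_s$. Since it projects to the center of $s$, each positive column has total coefficient $\mu/2$ and each negative column has total coefficient $(1-\mu)/2$. Therefore $\tau_s$ has a vertex in each column. As it has at most four vertices, these are the points $(v,h(v)+k_s(v))$ for a state $k_s$. Along $J'$ the height is an affine function of $\mu$ of slope $\frac12\partial_s(h+k_s)$, so $\partial_s(h+k_s)>0$. Since $\tau_s$ is unimodular, $\partial_s(h+k_s)=1$, and $\cost_s(k_s)=m_s$ by \eqref{twisteq}.

If $s$ and $s'$ share a side $vw$, then both $\tau_s$ and $\tau_{s'}$ have an edge in the vertical strip over $vw$. Were \eqref{crosseq} violated, these two edges of $\calT$ would cross at an interior point. So the states $k_s$ form a solution.

Assume now that $\calT$ is defined by a convex function $g$, and put $t(v)=g(v,h(v)+1)-g(v,h(v))$. The affine function that agrees with $g$ on $\tau_s$ is strictly smaller than $g$ outside $\tau_s$. Let $\theta$ be its vertical slope. For a corner $v$ of length one we obtain $t(v)<\theta$ if $k_s(v)=1$, and $t(v)>\theta$ if $k_s(v)=0$. Thus the solution is timed.
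\end{proof}

\begin{exam}
Take $n=1$, let $(0,0)$ and $(1,1)$ be positive, give $(0,0)$ and $(1,0)$ length one and the other two nodes length zero, and take the budget $0$. Up to translation, the middle cell is the convex hull of the square $[0,1]\times\{0\}\times[0,1]$ and the points $(0,1,0)$, $(1,1,2)$. Only one state has cost $0$. So every unimodular triangulation of this cell uses the diagonal from $(0,0,0)$ to $(1,0,1)$ of its square facet.
\end{exam}

\subsubsection{From schedules to refinements}
We match the event $(v,i)$ with the increment at $(v,h(v)+i)$. A weight on $M_s$ {\em realizes} a schedule of $s$ if its increments are distinct and are ordered like the corresponding events. Such a weight is sorted, and every schedule is realized by some weight.

\begin{lem}\label{celllem}
Let $\psi$ realize a good schedule of $s$. Then there exists $\delta\in\bfR$ such that the weight $\psi(v,z)+\gamma(v)$ induces a unimodular triangulation of $M_s$ for any function $\gamma$ on the corners with $\partial_s\gamma=\delta$.
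\end{lem}
\begin{proof}
In the notation of \S\ref{columnsec}, set $D(\theta)=\partial_s\phi_\theta$. This function is continuous and piecewise linear. If $\theta$ is not an increment, let $k$ be the state formed by the events whose increments are smaller than $\theta$. Then $Z_v(\theta)=\{(v,h(v)+k(v))\}$, and \eqref{twisteq} gives
$$D'(\theta)=-\partial_s(h+k)=-1-(\cost_s(k)-m_s).$$

We claim that there is a number $\theta_0$, not an increment, such that $D'(\theta_0)=-1$ and $D$ takes the value $D(\theta_0)$ only once. If the minimum of the cost sequence is $m_s$, then $D$ is strictly decreasing and has slope $-1$ somewhere, so the claim holds. If $s$ is neutral, then $D$ has negative slope on both rays beyond the increments, and slope $-1$ on at least one of them. Any $\theta_0$ far enough along that ray is as required.

Take $\delta=-D(\theta_0)$. Adding $\gamma$ replaces $D$ by $D+\delta$ and preserves the sets $Z_v(\theta)$. For $\theta\ne\theta_0$ the weight $\phi_\theta+\gamma$ on $s$ is not affine, so it cuts $s$ into two unimodular triangles. By Lemma~\ref{columnlem}, such $\theta$ contribute only unimodular simplices. The value $\theta_0$ contributes one tetrahedron of normalized volume $|D'(\theta_0)|=1$ and some of its faces.
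\end{proof}

\begin{prop}\label{sufprop}
\begin{compactenum}[(i)]
\item If each square has a good schedule, then each cell of $\calS(\calB)$ has a regular unimodular triangulation.
\item If $\calB$ has a local schedule, then $\calS(\calB)$ has a unimodular refinement.
\item If $\calB$ has a global schedule, then $\calS(\calB)$ has a regular unimodular refinement.
\end{compactenum}
\end{prop}
\begin{proof}
Claim (i) follows from Lemma~\ref{celllem} for the middle cells and from Lemma~\ref{columnlem} for the prisms.

For (ii), triangulate each middle cell by Lemma~\ref{celllem}, using the given schedule. By Lemma~\ref{columnlem} applied to a segment $B=vw$, the induced triangulation of the face over a side $vw$ depends only on the order of the events at $v$ and $w$. So the triangulations of the middle cells agree on common faces. Triangulate all prisms by a single weight on $Q$ whose vertical increments are distinct and increase along vertical lines. These triangulations are unimodular and agree with each other. A prism meets a middle cell in a face of its triangle on the graph of $\underline h$ or $\overline h$. This triangle is unimodular and is not subdivided, so all pieces glue.

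For (iii), choose a weight $\psi$ on $Q$ as follows. The increments matched with events are distinct and are ordered by the global schedule. The remaining ones are chosen so that all vertical increments are distinct and increase along vertical lines. Lemma~\ref{celllem} provides a number $\delta_s$ for each square, and by Remark~\ref{solverem} there is a function $\gamma$ on the nodes with $\partial_s\gamma=\delta_s$ for all $s$. Then $\psi(v,z)+\gamma(v)$ induces a unimodular triangulation on every cell, and Lemma~\ref{reflem} applies.
\end{proof}

\section{Encoding formulas by boards}\label{gadgetsec}

\subsection{Gadgets}

\subsubsection{Standard squares}
A square is {\em standard} if its lower left and upper right corners are positive. All squares below are standard unless we say otherwise. A common corner of two adjacent standard squares has opposite signs in them.

\begin{lem}\label{paylem}
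Let $s$ and $s'$ be standard squares with a common side $vw$. In any solution there is $u\in\{v,w\}$ at which $s$ and $s'$ together pay at least $\ell(u)$.
\end{lem}
\begin{proof}
Let $v$ be positive in $s$, and let $p(u)$ be the sum of the two payments at $u$. The two factors in \eqref{crosseq} are $p(v)-\ell(v)$ and $\ell(w)-p(w)$. If the claim failed, their product would be negative.
\end{proof}

\subsubsection{Ports}
A {\em gadget} is a set of squares with prescribed signs, budgets and lengths of corners, and with some distinguished sides called {\em ports}. Each port belongs to exactly one square $s$ of the gadget, this square is standard, and both nodes of the port have length one. Given a solution, the port is {\em served} if $s$ makes a non-zero payment at one of its two nodes.

A {\em setting} of a gadget is a total order of its events that is good on each of its squares. A setting {\em opens} the port if the node of the port that is positive in $s$ precedes the other one.

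\subsubsection{Wires}\label{wiresec}
A {\em wire} is a horizontal or vertical row of squares $s_1,\dots,s_r$, where $r\ge2$, with all budgets and lengths equal to one. The sides perpendicular to the row are its {\em rungs} $\rho_0,\dots,\rho_r$, so that $s_i$ lies between $\rho_{i-1}$ and $\rho_i$. The rungs $\rho_0$ and $\rho_r$ will be ports of two different gadgets. The events on the other rungs are called {\em inner}. The numbering may start at either end.

\begin{lem}\label{wirelem}
\begin{compactenum}[(i)]
\item If $\rho_0$ is not served in a solution, then $s_r$ pays nothing on $\rho_r$, and $\rho_r$ is served.
\item Suppose the events on $\rho_0$ and $\rho_r$ are ordered so that $\rho_0$ is open. Then the inner events can be ordered so that, when placed after those on $\rho_0$ and $\rho_r$, they give good schedules of all $s_i$.
\end{compactenum}
\end{lem}
\begin{proof}
(i) By Lemma~\ref{paylem} and induction on $i$, the square $s_i$ spends its whole budget on $\rho_{i-1}$. Now apply Lemma~\ref{paylem} to $\rho_r$.

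(ii) List the rungs $\rho_1,\dots,\rho_{r-1}$ in this order, and on $\rho_{i-1}$ put first the node that is negative in $s_i$. Since $\rho_0$ is open, it obeys the same rule. The schedule of $s_i$ passes through one of its rungs and then through the other. So its cost sequence has the form $2,x,2,y,2$ with $x,y\in\{1,3\}$, and the rung $\rho_{i-1}$ contributes the value $1$.
\end{proof}

\subsubsection{Switches}
A {\em switch} is a translate of the following gadget. Its squares $s_1,\dots,s_4$ are the four quadrants of $[-1,1]^2$, each of budget one. The origin has length $3$, and the other eight nodes have length one. Let $u_1,\dots,u_4$ be the nodes $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$, and number the squares so that $s_i$ contains $u_i$ and $u_{i+1}$, with indices modulo $4$. The ports are the eight unit segments on the boundary. The port of $s_i$ through $u_i$ has {\em type $0$}, and the one through $u_{i+1}$ has {\em type $1$}. Thus each side of $[-1,1]^2$ has one port of each type.

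\begin{lem}\label{switchlem}
In any solution, the served ports of a switch are precisely the four ports of one type. For each type, some setting opens all four ports of that type.
\end{lem}
\begin{proof}
Two squares together pay at most $2$ at the origin. So, by Lemma~\ref{paylem}, each $u_i$ receives a payment from $s_{i-1}$ or $s_i$. Since the total budget is $4$, this defines a perfect matching between the squares and the nodes $u_i$. Hence either each $s_i$ pays at $u_i$, or each $s_i$ pays at $u_{i+1}$.

Next, order the events by the value of $x^2-y^2$ at their nodes, or by the value of $y^2-x^2$, breaking ties arbitrarily. The nodes $u_i$ and $u_{i+1}$ have the same sign in $s_i$, which is negative for odd $i$ and positive for even $i$. In the schedule of $s_i$ one of them comes first and the other comes last. So the cost sequence is $2,1,2,3,4,5,4$ for odd $i$ and $4,5,4,3,2,1,2$ for even $i$, and both orders are settings. In the first order, $u_i$ comes last in $s_i$ for odd $i$ and first for even $i$. This opens the ports of type $0$. In the second order the same holds for $u_{i+1}$, which opens the ports of type $1$.
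\end{proof}

\subsubsection{Junctions}
A {\em junction} has ten nodes, arranged in the grid as follows:
$$\begin{matrix} &e&e'&\\ a'&a&b&b'\\ d'&d&c&c'\end{matrix}$$
The nodes $a$ and $b$ have length $2$, and the others have length one. Its four squares and three ports are listed in the table.
$$\begin{array}{c|c|c|c|c}
\text{square}&\text{positive corners}&\text{negative corners}&\text{budget}&\text{port}\\ \hline
L&d',\,a&a',\,d&1&a'd'\\
R&c,\,b'&b,\,c'&1&b'c'\\
U&a,\,e'&e,\,b&2&ee'\\
C&d,\,b&a,\,c&2&
\end{array}$$

\begin{lem}\label{junctionlem}
No solution serves all three ports of a junction. Any two of the ports are opened by some setting.
\end{lem}
\begin{proof}
Assume that all three ports are served. Then $L$ pays nothing at $a,d$, the square $R$ pays nothing at $b,c$, and $U$ pays at most $1$ in total at $a,b$. Let $p$ denote the payments of $C$. By Lemma~\ref{paylem},
$$\big(p(a)\ge2\ \text{or}\ p(d)\ge1\big),\quad \big(p(b)\ge2\ \text{or}\ p(c)\ge1\big),\quad \big(p(a)\ge1\ \text{or}\ p(b)\ge1\big).$$
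By the symmetry of these conditions we may assume that $p(a)\ge1$. Then $p(a)+p(d)\ge2$ and $p(b)+p(c)\ge1$, which exceeds the budget of $C$.

For the second claim consider the following three orders, in which $a$ and $b$ are written once for each of their events:
$$\begin{array}{ll}
(1)& e,\,d,\,a,\,a,\,b,\,b,\,c,\,e',\,d',\,a',\,b',\,c';\\
(2)& c',\,d,\,b,\,c,\,a,\,a,\,b,\,e',\,e,\,d',\,a',\,b';\\
(3)& a',\,a,\,b,\,b,\,a,\,c,\,d,\,e',\,e,\,d',\,b',\,c'.
\end{array}$$
Their cost sequences, written without commas, are
$$\begin{array}{c|c|c|c|c}
&L&R&U&C\\ \hline
(1)&212343&321232&3234323&3432343\\
(2)&212343&321212&3234343&3454323\\
(3)&212323&321232&3432343&3234323
\end{array}$$
Each minimum equals the budget, so these orders are settings. The ports of $L$, $R$ and $U$ are open when $d'<a'$, $b'<c'$ and $e'<e$, respectively. Thus (1) opens those of $L,R$, (2) opens those of $L,U$, and (3) opens those of $R,U$.
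\end{proof}

\subsubsection{Rings}
The last gadget obstructs only regular refinements. A {\em ring} is built on a translate of the rectangle $[0,4]\times[0,41]$. The boundary nodes of the rectangle have length one, and all other nodes of the gadget have length zero. The ports are the segments $\{0\}\times[j,j+1]$ for $j=10,20,30$. The square of a port is the standard neutral square to its right.

Let $vw$ be any other unit segment of the boundary, directed clockwise from $v$ to $w$. We include one square with side $vw$, namely the outer one if $vw$ contains a corner of the rectangle and the inner one otherwise. Its other two corners are not on the boundary. We give it budget $0$, and choose its signs, standard or not, so that $v$ is negative and $w$ is positive. Its schedule is then good if and only if $v$ precedes $w$.

\begin{lem}\label{ringlem}
Let three wires end at the ports of a ring. In any timed solution, the port at the far end of at least one of these wires is served. Any two ports of the ring are opened by some setting.
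\end{lem}
\begin{proof}
Assume that none of the three far ends is served, and let $vw$ be a clockwise boundary segment. If $vw$ is not a port, then its square $s$ pays nothing, so $k_s(v)=1$ and $k_s(w)=0$. If $vw$ is a port, then it is the right side of the last square $s$ of a wire and is directed upwards. So $v$ is negative in $s$ and $w$ is positive, and Lemma~\ref{wirelem}(i) again gives $k_s(v)=1$ and $k_s(w)=0$. Hence $t$ increases strictly along a closed cycle, which is impossible.

A port of the ring is open when its nodes are ordered clockwise. To open two given ports, cut the boundary at the third one and order the nodes clockwise along the resulting path.
\end{proof}

\subsection{The board of a formula}

\subsubsection{Planar formulas}
By a {\em planar formula} we mean a conjunction $\Phi$ of clauses such that each clause involves exactly three distinct variables, each variable occurs in at most four clauses, and the incidence graph of variables and clauses is planar. Satisfiability of planar formulas is NP-complete by Kratochv\'il \cite{Kra}. We also use that a planar graph of maximal degree at most four can be drawn in polynomial time in a grid of polynomial size, with vertices at grid points and edges along internally disjoint grid paths, see \cite{Valiant} and \cite{TT}.

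\subsubsection{Layout}\label{layoutsec}
Draw the incidence graph of $\Phi$ in this way, enlarge the drawing by an absolute constant, and view its edges as chains of squares. Put a switch at each variable and a junction at each clause. Within a box of constant size around each gadget, reroute the chains so that they end perpendicularly at distinct ports. At a variable, a chain ends on the side of the switch from which it arrives. It uses the port of type $0$ if the occurrence is positive, and the port of type $1$ otherwise. A detour with four bends corrects any offset. At a clause, the assignment of chains to ports is immaterial.

Only finitely many local situations occur. So, for a large enough constant, we can arrange that bends and gadgets are at distance at least $10$ from one another, and that chains come close to gadgets or to other chains only at their own ends.

Now let $s$ be a square where a chain bends. The two neighbors of $s$ in the chain are attached along sides with a common corner. Insert a switch centered at the opposite corner of $s$. The two sides become ports of this switch, and they have different types. We call such a switch a {\em turn}.

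Each chain is now a sequence of wires separated by turns. Different gadgets have no common nodes, and an inner event of a wire belongs to no other wire or gadget. Give all remaining nodes of a surrounding grid length zero, and make all remaining squares standard and neutral. This defines a board $\calB_\Phi$. Using rings in place of junctions we obtain a second board $\calB'_\Phi$. Both boards are computed in polynomial time, and their lengths are at most $3$.

\begin{theor}\label{boardth}
Let $\Phi$ be a planar formula.
\begin{compactenum}[(i)]
\item Each square of $\calB_\Phi$ has a good schedule.
\item If $\Phi$ is satisfiable, then $\calB_\Phi$ and $\calB'_\Phi$ have global schedules.
\item If $\calB_\Phi$ has a solution, or $\calB'_\Phi$ has a timed solution, then $\Phi$ is satisfiable.
\item $\calB'_\Phi$ always has a local schedule, and one can be found in polynomial time.
\end{compactenum}
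\end{theor}
\begin{proof}
(i) Every gadget has a setting, squares of wires have good schedules by Lemma~\ref{wirelem}(ii), and all other squares are neutral.

(ii) Fix a satisfying assignment, and select in each clause one true literal. By Lemma~\ref{switchlem}, set each variable so that the ports of its true literals are open. By Lemma~\ref{junctionlem} or Lemma~\ref{ringlem}, set each clause so that the ports of its two unselected literals are open. On the chain of a selected literal, set each turn to open its port leading towards the clause. On the other chains, set each turn to open its port leading towards the variable. Then every wire has an open end. List the settings of all gadgets one after another, and then list the inner events of each wire in the order given by Lemma~\ref{wirelem}(ii). This total order is good on all gadgets and wires, and all other squares are neutral.

(iii) Declare a variable true if the served ports of its switch have type $0$. The port of a false literal is then not served. By Lemma~\ref{wirelem}(i), the other end of the first wire of its chain is served. If this end is a port of a turn, then the port by which the chain leaves the turn is not served, by Lemma~\ref{switchlem}. Continuing in this way, we find that the last wire of the chain starts at a port that is not served and ends at a served one. Thus a clause with three false literals would contradict Lemma~\ref{junctionlem} in the case of $\calB_\Phi$, and Lemma~\ref{ringlem} in the case of $\calB'_\Phi$.

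(iv) Set the variables arbitrarily, and set each turn to open its port leading towards the variable. Regard all ports of the rings as open, so that every wire has an open end. Order all events outside the rings as in (ii). A square contains events of at most one ring, and they form an arc of at most three consecutive nodes. Order this arc clockwise, and place it before the other events of the square. The resulting schedules agree on common sides. They are good on the rings, and they are good on the wires because each port of a ring is ordered clockwise.
\end{proof}

\section{Applications to triangulations and toric varieties}\label{lastsec}

\subsection{Complexity of unimodular triangulations}

\subsubsection{Encoding}\label{npsec}
A polytope is given by the list of its lattice points, and a subdivision by these lists for its cells. In fixed dimension $d$, a triangulation on $N$ points has at most $N^{d+1}$ cells. One can check in polynomial time that given simplices are unimodular, meet in common faces, lie in cells of a given subdivision and have the correct total volume. Regularity is checked by linear programming. So the problems in the next two theorems belong to NP.

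\subsubsection{Subdivisions of a box}
We begin with dimension three.

\begin{theor}\label{boxth}
It is NP-complete to decide whether a regular subdivision of a three-dimensional lattice box has a unimodular refinement, and also whether it has a regular one. Both problems remain NP-hard when each cell is assumed to have a regular unimodular triangulation.
\end{theor}
\begin{proof}
Given a planar formula $\Phi$, consider $\calS=\calS(\calB_\Phi)$. By Lemma~\ref{boxlem} it is regular and can be written down in polynomial time. Its cells have regular unimodular triangulations by Theorem~\ref{boardth}(i) and Proposition~\ref{sufprop}(i). If $\Phi$ is satisfiable, then $\calS$ has a regular unimodular refinement by Theorem~\ref{boardth}(ii) and Proposition~\ref{sufprop}(iii). If $\calS$ has any unimodular refinement, then $\Phi$ is satisfiable by Proposition~\ref{necprop} and Theorem~\ref{boardth}(iii).
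\end{proof}

\subsubsection{Polytopes}
Passing to chimneys gives the main result.

\begin{theor}\label{mainth}
Fix $d\ge4$. It is NP-complete to decide whether a lattice $d$-polytope has a unimodular triangulation, and also whether it has a regular one. More precisely, from a planar formula $\Phi$ one can construct in polynomial time lattice $d$-polytopes $P$ and $P'$, with polynomially bounded coordinates, and a unimodular triangulation of $P'$, such that:
\begin{compactenum}[(i)]
\item $P$ is a union of unimodular simplices.
\item If $\Phi$ is satisfiable, then $P$ and $P'$ have regular unimodular triangulations.
\item If $\Phi$ is not satisfiable, then $P$ has no unimodular triangulation and $P'$ has no regular one.
\end{compactenum}
\end{theor}
\begin{proof}
For $d=4$, let $P$ and $P'$ be the chimneys of the functions that Lemma~\ref{boxlem} attaches to $\calB_\Phi$ and $\calB'_\Phi$. By Lemma~\ref{chimneylem}, claims (i)--(iii) reduce to the corresponding claims about $\calS(\calB_\Phi)$ and $\calS(\calB'_\Phi)$. These follow from Theorem~\ref{boardth}(i)--(iii) together with Propositions~\ref{necprop} and \ref{sufprop}.

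A unimodular triangulation of $P'$ is provided by Theorem~\ref{boardth}(iv), Proposition~\ref{sufprop}(ii) and Lemma~\ref{chimneylem}(i). Their proofs construct it from polynomially many subdivisions induced by explicit weights, and in fixed dimension each of these is computed in polynomial time.

Finally, $P\times[0,1]$ is the chimney of the zero function on $P$. So Lemma~\ref{chimneylem} carries all claims from dimension $d$ to dimension $d+1$.
\end{proof}

\begin{rem}
In particular, for $d\ge 4$ it is NP-hard to approximate within any factor smaller than two the least integer $c\ge1$ such that $cP$ has a unimodular triangulation.
\end{rem}

\subsection{Toric varieties and toric ideals}

\subsubsection{The dictionary}\label{dictsec}
We work over the complex numbers. For a subdivision $\calS$ of a lattice $r$-polytope, the cones over its members placed at height one form a fan in $\bfR^{r+1}$. This fan defines a Gorenstein toric variety $X_\calS$ of dimension $r+1$, which is quasi-projective if $\calS$ is regular and affine if $\calS$ has one cell. The last coordinate defines a flat morphism $X_\calS\to\bfA^1$ with reduced fibers.

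A toric resolution of $X_\calS$ is crepant if and only if all rays of its fan have primitive generators of height one. The same condition says that the fiber over the origin is reduced, that is, the resolution is semistable over $\bfA^1$. Hence such resolutions correspond to unimodular refinements of $\calS$. For regular $\calS$, the projective ones correspond to regular refinements. See \cite{KKMS} and \cite[Section~11.4]{CLS}.

If the lattice points of $P$ affinely generate $\bfZ^d$, then the toric ideal of these points has a squarefree initial monomial ideal if and only if $P$ has a regular unimodular triangulation, see \cite[Chapter~8]{Sturmfels}.

\begin{cor}\label{toriccor}
Each of the following properties is NP-hard to decide, where varieties and ideals are given by their combinatorial data:
\begin{compactenum}[(i)]
\item A quasi-projective Gorenstein toric fourfold has a toric crepant resolution (resp.\ a projective one).
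\item A flat toric morphism to $\bfA^1$ with reduced three-dimensional fibers has a toric semistable modification, without base change.
\item An affine Gorenstein toric fivefold, given together with a toric crepant resolution, has a projective toric crepant resolution.
\item The toric ideal of a lattice $4$-polytope has a squarefree initial monomial ideal.
\end{compactenum}
\end{cor}
\begin{proof}
In view of \S\ref{dictsec}, claims (i) and (ii) follow from Theorem~\ref{boxth}. Claim (iii) follows from Theorem~\ref{mainth} applied to $P'$. Claim (iv) follows from the same theorem applied to $P$, whose lattice points generate $\bfZ^4$ by Theorem~\ref{mainth}(i).
\end{proof}

\begin{rem}
The dimensions in (i) and (ii) cannot be lowered. A triangulation of a polygon that uses all its lattice points is unimodular, so in smaller dimensions the required resolutions always exist.
\end{rem}

\begin{thebibliography}{KKMS73}

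\bibitem[BDR04]{BDR} A.~Below, J.~A. De~Loera and J.~Richter-Gebert, \emph{The complexity of finding small triangulations of convex 3-polytopes}, J. Algorithms \textbf{50} (2004), 134--167.

\bibitem[CLS84]{CLoS} W.~Cook, L.~Lov\'asz and A.~Schrijver, \emph{A polynomial-time test for total dual integrality in fixed dimension}, Math. Programming Stud. \textbf{22} (1984), 64--69.

\bibitem[CLS11]{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem[CP26]{CP} D.~Corey and S.~Payne, \emph{Quadratic triangulations of smooth reflexive polytopes}, arXiv:2612.09770.

\bibitem[DHZ01]{DHaZ} D.~I. Dais, C.~Haase and G.~M. Ziegler, \emph{All toric local complete intersection singularities admit projective crepant resolutions}, Tohoku Math. J. \textbf{53} (2001), 95--107.

\bibitem[DHZ05]{DHZ} D.~I. Dais, M.~Henk and G.~M. Ziegler, \emph{On the existence of crepant resolutions of Gorenstein abelian quotient singularities in dimensions $\ge4$}, arXiv:math/0512619.

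\bibitem[DRS10]{DRS} J.~A. De~Loera, J.~Rambau and F.~Santos, \emph{Triangulations: structures for algorithms and applications}, Springer, 2010.

\bibitem[HH26]{HH} C.~Haase and K.~Huang, \emph{Smooth 3-polytopes}, arXiv:2612.37894.

\bibitem[HPPS21]{HPPS} C.~Haase, A.~Paffenholz, L.~C. Piechnik and F.~Santos, \emph{Existence of unimodular triangulations -- positive results}, Mem. Amer. Math. Soc. \textbf{270} (2021), no.~1321.

\bibitem[HRS00]{HRS} B.~Huber, J.~Rambau and F.~Santos, \emph{The Cayley trick, lifting subdivisions and the Bohne--Dress theorem on zonotopal tilings}, J. Eur. Math. Soc. \textbf{2} (2000), 179--198.

\bibitem[KKMS73]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Mathematics 339, Springer, 1973.

\bibitem[Kra94]{Kra} J.~Kratochv\'il, \emph{A special planar satisfiability problem and a consequence of its NP-completeness}, Discrete Appl. Math. \textbf{52} (1994), 233--252.

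\bibitem[Mor96]{Morelli} R.~Morelli, \emph{The birational geometry of toric varieties}, J. Algebraic Geom. \textbf{5} (1996), 751--782.

\bibitem[OH99]{OH} H.~Ohsugi and T.~Hibi, \emph{A normal $(0,1)$-polytope none of whose regular triangulations is unimodular}, Discrete Comput. Geom. \textbf{21} (1999), 201--204.

\bibitem[Pap11]{Pap} J.~Pap, \emph{Recognizing conic TDI systems is hard}, Math. Program. \textbf{128} (2011), 43--48.

\bibitem[RS92]{RS} J.~Ruppert and R.~Seidel, \emph{On the difficulty of triangulating three-dimensional nonconvex polyhedra}, Discrete Comput. Geom. \textbf{7} (1992), 227--253.

\bibitem[San05]{Santos} F.~Santos, \emph{Non-connected toric Hilbert schemes}, Math. Ann. \textbf{332} (2005), 645--665.

\bibitem[Stu96]{Sturmfels} B.~Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University Lecture Series 8, Amer. Math. Soc., 1996.

\bibitem[TT89]{TT} R.~Tamassia and I.~G. Tollis, \emph{Planar grid embedding in linear time}, IEEE Trans. Circuits and Systems \textbf{36} (1989), 1230--1234.

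\bibitem[Val81]{Valiant} L.~G. Valiant, \emph{Universality considerations in VLSI circuits}, IEEE Trans. Comput. \textbf{30} (1981), 135--140.

\end{thebibliography}

\end{document}
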